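\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{leftmargin=*}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
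\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Spec}

\title[Bulk response and the Fu--Kane--Mele index]{Bulk response and lack of a response formula for the Fu--Kane--Mele index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the Fu--Kane--Mele index of a time-reversal symmetric insulator can be read off from its bulk response when the spin is not conserved. We show that no response of fixed order determines it. For any finite family of response coefficients, there are two four-band models on the honeycomb structure with different indices and the same coefficients. For any $n$, there are two finite-range insulators with $O(n)$ bands and different indices whose charge, spin and energy correlation functions coincide up to order $n$, at all positions, times and temperatures. This is sharp: for given range, bandwidth and gap, the index of an $N$-band insulator is determined by the first $CN$ Taylor coefficients of its equilibrium response to a magnetic flux. Finally, in any dimension, response of bounded order separates two time-reversal symmetric phases if and only if their Chern numbers differ.
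\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the interest in topological phases of matter comes from the fact that their invariants can be measured. The model case is the \textit{Integer Quantum Hall Effect}, where the Chern number of the Fermi projection equals, in suitable units, a linear response coefficient of the infinite sample \cite{TKNN,BES,ASS1}. One may take this coefficient to be the Hall conductivity or, by the St\v{r}eda formula \cite{St}, the derivative of the charge with respect to the magnetic flux.

For \textit{time-reversal topological insulators} in two dimensions the Chern number vanishes, and the phases are labelled by the $\Z_2$-valued Fu--Kane--Mele index \cite{KM,FKM}. If one component of the spin is conserved, the index is again given by linear response: it is the parity of the quantised spin Hall conductivity. Spin-orbit coupling generically destroys this conservation law, and one is led to ask whether some other response function takes over the role of the spin conductivity.

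This question motivated the analysis of spin currents in \cite{MaPaTa,MaPaTe}. More recently, Fresta and Marcelli \cite{FM} considered insulators on the honeycomb structure that almost conserve the spin. They proved that the spin conductivity differs from its quantised value by terms at most quadratic in the spin-non-conserving couplings, and that such terms do occur. Their result concerns one coefficient, and they point out that it is not known whether any spin response function is tied to the index. Earlier, Fonseca, Shapiro, Sheta, Wang and Yamakawa \cite[Section 2.1]{FSSWY} had conjectured that the index is not a linear response coefficient at all.

There is a familiar reason to expect a negative answer: a real quantity that is additive and homotopy invariant vanishes on phases of finite order, see the discussions in \cite{BKR,Ke}. This observation, however, only applies to quantised coefficients. It leaves open that the index is a non-linear function of coefficients that are not quantised, and this is what happens in the regime of \cite{FM}, where the index is recovered by rounding the spin conductivity. The known real-space formulas do not decide the matter either. Spin Chern numbers and the related local markers \cite{Pr,KMH} require an auxiliary operator to be gapped. The formulas of \cite{LM} and \cite{FSSWY} hold for all insulators, but the first involves a finite flux and the second a limit of traces of growing order.

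In this work we answer the question for linear and non-linear bulk response. No response of fixed order determines the index, whatever function of the data one is allowed to take. On the other hand, response of sufficiently high order does determine it, and the required order is proportional to the number of bands.

We need some terminology, which is made precise in the next sections. We consider non-interacting electrons on $N$ layers of the honeycomb structure or, equivalently, with $N$ orbitals per site, so that periodic models have $4N$ bands. A \emph{response coefficient} is the integral over the Brillouin torus of a function of the Bloch Hamiltonian and of finitely many of its derivatives. Two insulators are \emph{$r$-equivalent} if they give the same value to all fermion loops with at most $r$ vertices, where a vertex is any local operator acting in the same way on all layers. The \emph{St\v{r}eda coefficients} are the derivatives, at zero flux, of the equilibrium charge induced by a magnetic flux tube, regarded as functions of the temperature and of the chemical potential.

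Our results are collected in the following theorem, in which all insulators are time-reversal symmetric.

\begin{theorem}\label{thm:intro}
\begin{enumerate}
\item\label{it:i} For any finite family of response coefficients, there exist two finite-range, translation- and $2\pi/3$-rotation symmetric insulators on a single layer that have different Fu--Kane--Mele indices and the same value of each coefficient.
\item\label{it:ii} For any $r\geq1$, there exist two $r$-equivalent periodic insulators on $2r+1$ layers with different indices. Their range is bounded uniformly in $r$ and their spectrum is $[-4,-2]\cup[2,4]$. In particular, for $n\leq r/3$, all their $n$-point functions of charge, spin and energy densities and currents coincide, at all positions, times, temperatures and chemical potentials.
\item\label{it:iii} Given bounds on the range, on the hopping amplitudes and on the gap, there exists a constant $C$ such that two insulators on $N$ layers, periodic or not, with the same first $CN$ St\v{r}eda coefficients have the same index. The linear dependence on $N$ is optimal.
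\item\label{it:iv} In any dimension $d$, two phases of periodic insulators with the same Chern numbers contain $r$-equivalent insulators for every $r$. Two phases with different Chern numbers contain no $(d+1)$-equivalent insulators.
\end{enumerate}
\end{theorem}

The four parts are proved in Theorems \ref{thm:four}, \ref{thm:layers}, \ref{thm:streda} and \ref{thm:dim} respectively. Parts \ref{it:i} and \ref{it:ii} settle in the negative the question raised in \cite{FM}, as far as bulk response is concerned. They also establish a precise version of the conjecture of \cite{FSSWY}, to all finite orders. Part \ref{it:iv} applies in particular to strong topological insulators in three dimensions.

The negative results share one mechanism. Two copies of a non-trivial insulator can be deformed into two copies of a trivial one, and the response traces a curve during the deformation. By the Hobby--Rice theorem \cite{HR}, exactly one half of the total variation along a curve in $\R^q$ is accounted for by finitely many of its arcs. The response of one non-trivial copy can therefore be compensated by finitely many insulators of trivial index. For \ref{it:i}, we place the compensating insulators in disjoint regions of the Brillouin torus, so that no bands are added. In \ref{it:ii} and \ref{it:iv} there is a continuum of quantities to be matched, and the main point is to find an isospectral deformation along which all of them are trigonometric polynomials of bounded degree.

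The proof of \ref{it:iii} starts from the fact that half a flux quantum binds an odd charge precisely in the non-trivial phase. This goes back to \cite{QZ,RVL}, see \cite{DS,LM,BBR} for mathematical formulations. We use it to express the index as the sign of a perturbation determinant in the gap, in the spirit of \cite{Wi}. Potential theory then shows that this sign is fixed by $O(N)$ Taylor coefficients at infinite energy.

We close with a comment on the scope of the negative results. They concern the response of the infinite sample to a finite order in the external fields. They do not apply to edge conductances or to finite perturbations such as half a flux quantum. In \ref{it:ii} and \ref{it:iv} the probes do not resolve the layers, as is the case for in-plane electric fields, Zeeman fields and spin gauge fields. Some restriction is unavoidable there, because the expectations of arbitrary one-body observables determine the Fermi projection. Part \ref{it:i} involves no such restriction.

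\medskip
\textbf{Structure of the paper}. Section \ref{sec:setting} fixes the notation and recalls the index. Section \ref{sec:response} introduces response coefficients and $r$-equivalence. In Section \ref{sec:same} we construct insulators with different indices and the same response (Theorem \ref{thm:intro}\ref{it:i}, \ref{it:ii} and \ref{it:iv}). In Section \ref{sec:flux} we recover the index from the flux response (Theorem \ref{thm:intro}\ref{it:iii}), using a formula for the charge at half flux which is derived in Appendix \ref{app:half}.

\section{Layers on the honeycomb structure}\label{sec:setting}

In this section we describe the class of models, following the conventions of \cite{FM} for a single layer.

Let $\Cr\subset\R^2$ be the honeycomb structure. It is the union of the triangular Bravais lattice $\Gamma_A=\Gamma$ and of a translate $\Gamma_B$ of it. The Hilbert spaces of one layer and of $N$ layers are
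\[
\Hi:=\ell^2(\Cr)\otimes\C^2,\qquad \Hi_N:=\Hi\otimes\C^N .
\]
An operator $b$ on $\Hi$ is identified with $b\otimes\Id$ on $\Hi_N$. A choice of dimerisation gives $\Hi\cong\ell^2(\Z^2)\otimes\C^2\otimes\C^2$. We denote by $\rho_a$, $\sigma_a$ and $\lambda_a$, with $a=x,y,z$, the Pauli matrices acting on the sublattice, on the spin and on a pair of layers respectively. The spin operators are $S_a=\sigma_a/2$.

For an operator $A$ on $\Hi_N$ and $x,y\in\Cr$, we write $A(x,y)$ for its $2N\times2N$ kernel, and $\chi_x$ for the projection onto the site $x$. We say that $A$ is \emph{short-range} if $\|A(x,y)\|\leq C\ee^{-c|x-y|}$, and that it has \emph{range} $R$ if $A(x,y)=0$ for $|x-y|>R$. It is \emph{periodic} if it commutes with the translations by $\Gamma$. Time reversal and the $2\pi/3$-rotation act as
\[
(\Theta\psi)(x)=\ii\sigma_y\overline{\psi(x)},\qquad (R_{2\pi/3}\psi)(x)=\ee^{-\frac{2\pi\ii}{3}S_z}\psi(\mathrm{R}_{2\pi/3}^{-1}x).
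\]

We put the Fermi energy at zero. An \emph{insulator} is thus a short-range self-adjoint operator $H$ with $0\notin\Sp(H)$, and its Fermi projection is $P:=\chi_{(-\infty,0)}(H)$. \emph{From now on all insulators are assumed to commute with $\Theta$}, and homotopies are understood within this class. The \emph{stack} of insulators on $\Hi_N$ and $\Hi_{N'}$ is their direct sum on $\Hi_{N+N'}$. By the Combes--Thomas estimate \cite{AiW}, $g(H)$ is short-range if $g$ is analytic near $\Sp(H)$.

Fix a point $o\in\R^2\cong\C$ that lies on no line through two sites, and let $U$ be the multiplication by $(x-o)/|x-o|$. The commutator $[P,U]$ is compact, and one sets
\begin{equation}\label{eq:index}
\nu(H):=\dim\ker\big(PUP|_{\Ran P}\big)\bmod 2 .
\end{equation}
We shall use the following known facts \cite{AS,Sch,KK,FSSWY}.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item\label{it:stab} Among Fredholm operators $T$ with $\Theta T\Theta^{-1}=T^*$, the parity of $\dim\ker T$ is invariant under compact perturbations and norm-continuous deformations. In particular, $\nu$ is homotopy invariant. It is additive under stacking.
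\item\label{it:chern} If $H$ is periodic, then $\nu(H)$ is its Fu--Kane--Mele index. If moreover $[H,S_z]=0$, then $\nu(H)$ is the parity of the Chern number of the spin-up block of $P$.
\end{enumerate}
\end{lemma}

By approximation in norm, the lemma extends to gapped periodic Hamiltonians whose fibres are merely continuous.

\section{Bulk response}\label{sec:response}

\subsection{Response coefficients}

Let $N=1$. The fibre of a periodic short-range operator $A$ is the $4\times4$ matrix with the spin blocks
\[
\widehat A(k)_{\sharp\flat}:=\sum_{y\in\Gamma_\flat}\ee^{\ii k\cdot(y-x)}A(x,y),\qquad x\in\Gamma_\sharp,\quad \sharp,\flat\in\{A,B\},\quad k\in\R^2 .
\]
It is \emph{quasi-periodic}: shifting $k$ by a vector of the dual lattice $\Gamma^*$ conjugates it by a matrix $\ee^{\ii\varphi\rho_z}$, where $\varphi$ depends only on that vector. If $X_j$ is the position operator, then $\partial_jA:=\ii[A,X_j]$ has fibre $\partial_{k_j}\widehat A$. The trace per unit volume is
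\[
\tau(A)=\int_{\T^2_*}\frac{\dd k}{(2\pi)^2}\tr\widehat A(k),\qquad \T^2_*:=\R^2/\Gamma^* .
\]
Let $\cM$ be the set of Hermitian $4\times4$ matrices with two positive and two negative eigenvalues. A periodic insulator is \emph{half-filled} if $\widehat H$ takes values in $\cM$.

\begin{definition}[Response coefficient]\label{def:coeff}
A response coefficient is a functional of half-filled periodic insulators of the form
\begin{equation}\label{eq:coeff}
\cR(H)=\int_{\T^2_*}\dd k\,F\big(\mathrm{j}\widehat H(k)\big),\qquad \mathrm{j}h:=(\partial^\alpha h)_{|\alpha|\leq p}.
\end{equation}
Here $p\geq0$, and $F$ is a real $C^1$ function on the tuples of Hermitian matrices whose first entry is in $\cM$. We require $F$ to be invariant under simultaneous conjugation by $\ee^{\ii\varphi\rho_z}$, $\varphi\in\R$.
\end{definition}

\begin{remark}
The invariance of $F$ and the absence of an explicit dependence on $k$ both express gauge invariance. The definition covers the real and imaginary parts of
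\begin{equation}\label{eq:word}
\tau\big(o_1\,\partial^{\alpha_1}g_1(H)\cdots o_n\,\partial^{\alpha_n}g_n(H)\big),
\end{equation}
where the $o_j$ are periodic on-site operators and the $g_j$ are smooth on $\R\setminus\{0\}$. One may also insert resolvents of the Liouvillian $[H,\,\cdot\,]$ at non-real frequencies, or its inverse on off-diagonal operators. Thus the spin conductivity of \cite{FM} is a response coefficient, and so are the non-linear Kubo coefficients of any order at given complex frequencies. Neither quantisation nor additivity is assumed.
\end{remark}

\subsection{Correlation functions}

We now allow any number of layers, and keep track of the full dependence of the response on positions and times.

\begin{definition}[$r$-equivalence]\label{def:equiv}
A \emph{loop of length $n$} is a functional
\[
L(H)=\Tr_{\Hi_N}\big(b_1\,g_1(H)\cdots b_n\,g_n(H)\big),
\]
where the $b_j$ are finite-rank operators on $\Hi$ and the $g_j$ are locally bounded Borel functions. Two insulators $H,H'$ on $\Hi_N$ are \emph{$r$-equivalent} if $L(H)=L(H')$ for all loops of length at most $r$.
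\end{definition}

Note that loops are additive under stacking and do not depend on the order of the layers.

A \emph{local observable of degree $D$} is a linear combination of expressions $b_0Hb_1\cdots Hb_i$ with $i\leq D$, the $b_j$ being finite-rank operators on $\Hi$. The charge density $\chi_x$ and the spin densities $\chi_xS_a$ have degree $0$. For finite-range $H$, the charge and spin currents across a bond, the spin-torque density and the energy density have degree $1$, and the energy current has degree $2$. We write $A(t):=\ee^{\ii tH}A\ee^{-\ii tH}$ and denote by $\dd\Gamma$ the second quantisation. The grand canonical state $\omega^H_{\beta,\mu}$ is the gauge-invariant quasi-free state with one-body density matrix $f_{\beta,\mu}(H)$, where $f_{\beta,\mu}(E):=(1+\ee^{\beta(E-\mu)})^{-1}$.

\begin{lemma}\label{lem:corr}
Let $H$ and $H'$ be $r$-equivalent. Then they give the same value to:
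\begin{enumerate}
\item\label{it:wick} the correlation functions $\omega^H_{\beta,\mu}\big(\dd\Gamma(A_1(t_1))\cdots\dd\Gamma(A_n(t_n))\big)$, for all $t_j\in\C$, $\beta\in(0,\infty]$, $\mu\in\R$ and all local observables $A_j$ whose degrees satisfy $\sum_j(D_j+1)\leq r$;
\item\label{it:tau} the traces \eqref{eq:word} with $n\leq r$, provided that $H,H'$ are periodic, the $o_j$ act on $\Hi$, and the $g_j$ are analytic near the spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:wick} By the Wick rule, the correlation function is a universal polynomial in the traces $\Tr(A_{j_1}(t_{j_1})f_1\cdots A_{j_m}(t_{j_m})f_m)$. Here the indices $j_l$ are distinct, and each $f_l$ is $f_{\beta,\mu}(H)$ or $\Id-f_{\beta,\mu}(H)$. Once adjacent functions of $H$ are merged, each trace is a combination of loops of length at most $\sum_j(D_j+1)$.

\ref{it:tau} Insert $\sum_{x_j}\chi_{x_j}$ in front of $o_j$, with $x_1$ restricted to a unit cell. The derivations multiply the kernels by polynomials in $x_{j+1}-x_j$. We obtain a series of loops of length $n$ with coefficients independent of $H$, which converges absolutely by the Combes--Thomas estimate.
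\end{proof}

The Kubo response functions of order $n-1$ are expectations of nested commutators, and hence are linear combinations of the functions in \ref{it:wick}. The equality carries over to their Fourier transforms and to their homogeneous or adiabatic limits, whenever these exist.

\section{Different phases with the same response}\label{sec:same}

All the constructions of this section rest on the following form of the Hobby--Rice theorem \cite{HR}. We include the standard proof, see also \cite{AlW}.

\begin{lemma}\label{lem:HR}
Let $q$ be even and let $m\colon[a,b]\to\R^q$ be continuous. There exist $t_1,\dots,t_q\in[a,b]$ such that
\begin{equation}\label{eq:HR}
\tfrac12m(a)+\sum_{j\text{ even}}m(t_j)=\tfrac12m(b)+\sum_{j\text{ odd}}m(t_j).
\end{equation}
\end{lemma}

\begin{proof}
We may take $[a,b]=[0,1]$. For $x$ in the unit sphere of $\R^{q+1}$, set $t_0=0$ and $t_j=x_1^2+\dots+x_j^2$. The map
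\[
x\mapsto\sum_{j=1}^{q+1}\sgn(x_j)\big(m(t_j)-m(t_{j-1})\big)
\]
is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. Discard the intervals of length zero, merge adjacent intervals with the same sign, and append intervals of length zero until there are $q+1$ intervals again. After relabelling, $\sum_{j=1}^{q+1}(-1)^j(m(t_j)-m(t_{j-1}))=0$, which is \eqref{eq:HR}.
\end{proof}

\subsection{Four-band models}

We begin with the class of models studied in \cite{FM}.

\begin{theorem}\label{thm:four}
Let $\cR=(\cR_1,\dots,\cR_q)$ be a family of response coefficients. There exist half-filled, finite-range, periodic, $2\pi/3$-rotation symmetric insulators $H,H'$ on $\Hi$ such that
\[
\nu(H)=0,\qquad\nu(H')=1,\qquad\cR(H)=\cR(H').
\]
Hence there is no function $\Phi\colon\R^q\to\Z_2$ with $\nu=\Phi\circ\cR$ on this class.
\end{theorem}

We first set up the construction. We may assume that $q$ is even, and we regard $F$ in \eqref{eq:coeff} as $\R^q$-valued. Let $\mathcal X$ be the real Banach space of quasi-periodic $C^p$ maps from $\R^2$ to the Hermitian $4\times4$ matrices, with no symmetry imposed. Formula \eqref{eq:coeff} defines a $C^1$ map $\cR$ on the open subset $\mathcal U\subset\mathcal X$ of $\cM$-valued maps.

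The rotation and $\Theta$ generate a group $\mathsf G\cong\Z_6$ acting on $\mathcal X$ by $(gh)(k)=g\cdot h(g^{-1}k)$. On momenta, $\mathsf G$ acts by the rotations through multiples of $\pi/3$. On matrices, it acts by constant unitary or anti-unitary conjugations that fix $\rho_z$. Therefore $h\mapsto\cR(gh)$ is again of the form \eqref{eq:coeff}. Averaging over $\mathsf G$ does not change $\cR$ on symmetric maps, so we assume from now on that $\cR(gh)=\cR(h)$ on all of $\mathcal U$.

Fix points $k_1,\dots,k_{2q+1}$ and $\eps>0$ such that the closed discs of radius $\eps$ around the points $gk_j$, $g\in\mathsf G$, are pairwise disjoint and lie in the open hexagonal Brillouin zone. A \emph{bubble} is a smooth map $b\colon\R^2\to\cM$ such that $b-\rho_z$ has compact support in $\{|k|<\eps\}$. We set
\[
m(b):=6\int_{\R^2}\dd k\,\big(F(\mathrm jb(k))-F(\mathrm j\rho_z)\big).
\]
This quantity is unchanged by translations of $b$ and is additive over disjoint supports. Since $\cR$ is $\mathsf G$-invariant, we also have $m(gb)=m(b)$.

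Given bubbles $b_1,\dots,b_n$ with $n\leq2q+1$, let $h[b_1,\dots,b_n]\in\mathcal U$ be the $\mathsf G$-symmetric map that equals $b_j(k-k_j)$ on the disc around $k_j$, and equals $\rho_z$ away from the images of these discs. Then
\begin{equation}\label{eq:bubbles}
\cR\big(h[b_1,\dots,b_n]\big)=\cR(\rho_z)+\sum_{j=1}^nm(b_j).
\end{equation}
The set $\cM$ deformation retracts onto the Grassmannian of planes in $\C^4$. It is thus connected, and $\pi_2(\cM)\cong\Z$ is detected by the Chern number of the negative eigenspace. We call a bubble \emph{trivial} if this number vanishes. A trivial bubble is joined to $\rho_z$ by a smooth path of bubbles.

The next lemma will allow us to pass from smooth fibres to finite range.

\begin{lemma}\label{lem:span}
Let $\mathcal V\subset\R^q$ be the span of the vectors $\dd\cR_h(u)$, with $h\in\mathcal U$ and $u\in\mathcal X$ smooth. Then $\mathcal V$ is spanned by the vectors $\dd m_e(w)$, with $e$ a trivial bubble and $w$ a smooth Hermitian-valued map of compact support in $\{|k|<\eps\}$.
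\end{lemma}

\begin{proof}
These vectors belong to $\mathcal V$ by \eqref{eq:bubbles}. Conversely, by a partition of unity it suffices to consider $u$ supported, modulo $\Gamma^*$, in an open disc of radius $\eps/8$ around some $k_0$. Let $\eta$ be a smooth function equal to $1$ for $|k|\leq\eps/8$ and to $0$ for $|k|\geq\eps/4$. Set $e(k):=h(k_0+\eta(k)k)$ for $|k|\leq\eps/2$, and continue $e$ radially along a smooth path in $\cM$ from $h(k_0)$ to $\rho_z$. This bubble is trivial, as one sees by scaling $\eta$ to zero and then retracting the path. If $w$ is the restriction of $u(k_0+\cdot)$ to $\{|k|<\eps/8\}$, then $\dd m_e(w)=6\,\dd\cR_h(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $b$ be a bubble that commutes with $\sigma_z$ and equals $\rho_z$ for $|k|\geq\eps/4$, whose spin-down block is constant, and whose spin-up block has Chern number $1$. Its time-reversed bubble has Chern number $-1$. Placing translates of the two side by side, we get a trivial bubble $b_1$ with $m(b_1)=2m(b)$. Let $(b_t)_{t\in[0,1]}$ be a smooth path of bubbles from $b_0=\rho_z$ to $b_1$. By Lemma \ref{lem:HR}, there are $t_1,\dots,t_q$ with
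\begin{equation}\label{eq:balance}
\sum_{j\text{ even}}m(b_{t_j})=m(b)+\sum_{j\text{ odd}}m(b_{t_j}).
\end{equation}
By Lemma \ref{lem:span}, $\mathcal V$ has a basis $\dd m_{e_i}(w_i)$, $i=1,\dots,n$, with $n\leq q$ and all $e_i$ trivial. Define
\[
h:=h[e_1,\dots,e_n,b_{t_2},b_{t_4},\dots,b_{t_q}],\qquad
h':=h[e_1,\dots,e_n,b,b_{t_1},b_{t_3},\dots,b_{t_{q-1}}].
\]
Equations \eqref{eq:bubbles} and \eqref{eq:balance} give $\cR(h)=\cR(h')$.

To compute the indices, we contract all trivial bubbles. This deforms $h$ to $\rho_z$, so $\nu(h)=0$. It deforms $h'$ to a spin-conserving model containing only the orbit of $b$. The three rotated copies of $b$ lie in the spin-up block and their time-reversed images in the spin-down block. The spin-up Chern number is therefore $3$, and $\nu(h')=1$ by Lemma \ref{lem:index}\ref{it:chern}.

It remains to achieve finite range. Let $u_i\in\mathcal X$ be the symmetric extension of $w_i(\cdot-k_i)$, so that $\dd\cR_h(u_i)=\dd m_{e_i}(w_i)$. Let $\Pi$ be the orthogonal projection onto $\mathcal V$, and consider the equation
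\begin{equation}\label{eq:IFT}
\Pi\Big(\cR\big(\tilde h+\textstyle\sum_is_i\tilde u_i\big)-\cR(\tilde h')\Big)=0
\end{equation}
for $s\in\R^n$. It holds at $s=0$ when $(\tilde h,\tilde h',\tilde u)=(h,h',u)$, and there its derivative in $s$ is an isomorphism onto $\mathcal V$. By the implicit function theorem it has a solution for all nearby $(\tilde h,\tilde h',\tilde u)$, and this solution tends to $0$ as they approach $(h,h',u)$.

Fibres of symmetric finite-range operators are dense in the symmetric part of $\mathcal X$, by Fej\'er approximation followed by averaging over $\mathsf G$. Choose $\tilde h,\tilde h',\tilde u_i$ of this kind, and let $\widehat H:=\tilde h+\sum_is_i\tilde u_i$ and $\widehat H':=\tilde h'$. If the approximation is close enough, the segments from $h$ to $\widehat H$ and from $h'$ to $\widehat H'$ lie in $\mathcal U$. The index is constant along them, and so is $(\Id-\Pi)\cR$ by the definition of $\mathcal V$. Together with \eqref{eq:IFT}, this gives $\cR(H)=\cR(H')$.
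\end{proof}

If finite range is relaxed to short range, the whole dependence on frequency and temperature can be matched for homogeneous fields.

\begin{corollary}
For any $r$, there exist periodic, $2\pi/3$-rotation symmetric insulators on $\Hi$ with different indices and spectrum $\{-1,1\}$, for which the traces \eqref{eq:word} coincide whenever $n\leq r$ and $|\alpha_j|\leq r$, for all $o_j$ and all functions $g_j$.
\end{corollary}

\begin{proof}
Any function of $\sgn H$ is a linear combination of $\Id$ and $\sgn H$. Hence the traces in question, evaluated on $\sgn H$, are linear combinations of finitely many response coefficients of $H$. Apply Theorem \ref{thm:four} to these, and take $\sgn H$ and $\sgn H'$.
\end{proof}

\subsection{Matching all correlation functions}

We now turn to inhomogeneous fields.

\begin{theorem}\label{thm:layers}
For any $r\geq1$, there exist $r$-equivalent periodic insulators $H,H'$ on $\Hi_{2r+1}$ with $\nu(H)=0$ and $\nu(H')=1$. Both have spectrum $[-4,-2]\cup[2,4]$, and both couple only cells of $\Z^2$ whose coordinates differ by at most one.
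\end{theorem}

The proof is based on the following criterion, in which the structure of $\Hi$ plays no role.

\begin{proposition}\label{prop:path}
Let $H_0,H_1$ be insulators on $\Hi_M$, and let $(K_t)_{t\in[0,\pi]}$ be insulators on $\Hi_{2M}$ such that:
\begin{enumerate}
\item $K_0=H_0\oplus H_0$ and $K_\pi=H_1\oplus H_1$, up to the order of the layers;
\item $K_t$ is a trigonometric polynomial in $t$ of degree at most $D$;
\item $K_t^2=Z\otimes\Id$, with $Z$ an operator on $\Hi$ independent of $t$.
\end{enumerate}
Then, for any $r$, there exist $t_1,\dots,t_{2Dr}$ such that the stacks
\begin{equation}\label{eq:stacks}
H_0\oplus\bigoplus_{j\text{ even}}K_{t_j}\qquad\text{and}\qquad H_1\oplus\bigoplus_{j\text{ odd}}K_{t_j}
\end{equation}
are $r$-equivalent.
\end{proposition}

\begin{proof}
For $E\neq0$, any function can be written as $g(E)=g_+(E^2)+g_-(E^2)E$. Hence
\[
g(K_t)=g_+(Z)+g_-(Z)K_t
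\]
is a trigonometric polynomial in $t$ of degree at most $D$, whatever $g$ is. It follows that, for every loop $L$ of length at most $r$, the function $L(K_t)$ is a trigonometric polynomial of degree at most $Dr$.

Apply Lemma \ref{lem:HR} on $[0,\pi]$ to $m(t)=(\cos lt,\sin lt)_{l=1}^{Dr}$. Identity \eqref{eq:HR} also holds for constants, and thus for all the functions $L(K_t)$, with the same points $t_j$. Since $\frac12L(K_0)=L(H_0)$ and $\frac12L(K_\pi)=L(H_1)$, it says that $L$ takes the same value on the two stacks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
We use the dimerisation and Fourier series on $\Z^2$, and abbreviate $c_j=\cos k_j$, $s_j=\sin k_j$. Define the $\R^3$-valued functions
\begin{align*}
u&:=\big(s_1,\ s_2,\ 2+c_1+c_2\big),\\
v&:=\big(-s_1(1-c_2),\ -s_2(1-c_1),\ (1-c_1)(1-c_2)\big).
\end{align*}
Their first two components are odd in $k$ and the third is even. They are orthogonal at every $k$:
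\[
u\cdot v=(1-c_1)(1-c_2)\big(-(1+c_1)-(1+c_2)+2+c_1+c_2\big)=0 .
\]
Therefore the vectors
\begin{align*}
u+v&=\big(s_1c_2,\ s_2c_1,\ 3+c_1c_2\big),\\
u-v&=\big(s_1(2-c_2),\ s_2(2-c_1),\ 1+2c_1+2c_2-c_1c_2\big)
\end{align*}
have the same squared length $Z:=|u|^2+|v|^2=10+6c_1c_2-s_1^2s_2^2$. We have $4\leq(3+c_1c_2)^2\leq Z\leq16$, and the values $4$ and $16$ are attained at $(\pi,0)$ and $(0,0)$.

The matrices
\[
\gamma_1:=\rho_x\sigma_z,\qquad\gamma_2:=\rho_y,\qquad\gamma_3:=\rho_z,\qquad\gamma_4:=\rho_x\sigma_x
\]
anticommute and square to $\Id$. Under time reversal $\gamma_3$ is even and the others are odd. With $\gamma=(\gamma_1,\gamma_2,\gamma_3)$, we define the insulators
\[
H_0:=(u+v)\cdot\gamma,\qquad H_1:=(u-v)\cdot\gamma ,
\]
which are of Bernevig--Hughes--Zhang type \cite{BHZ}. They conserve $S_z$, and their spin-up Chern numbers are, up to a sign, the degrees of the maps $(u\pm v)/\sqrt Z$ to the sphere. The third component of $u+v$ is positive, so $\nu(H_0)=0$. The first two components of $u-v$ vanish together only on $\{0,\pi\}^2$, and among these points the third is negative only at $(\pi,\pi)$. There the Jacobian of the first two components is $\mathrm{diag}(-3,-3)$. The south pole is thus a regular value with one preimage, and $\nu(H_1)=1$.

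On two layers we set
\begin{equation}\label{eq:Kt}
K_t:=\big((u+v\cos t)\cdot\gamma\big)\otimes\Id+\sin t\;\gamma_4\otimes\big(v_1\lambda_x+v_2\lambda_z+v_3\lambda_y\big).
\end{equation}
This operator commutes with $\Theta$, because $\lambda_x,\lambda_z$ are real and $\lambda_y$ is imaginary. Its two summands anticommute, so that
\[
K_t^2=|u+v\cos t|^2+|v|^2\sin^2t=Z .
\]
Moreover, $K_0=H_0\oplus H_0$ and $K_\pi=H_1\oplus H_1$. Proposition \ref{prop:path} applies with $M=D=1$, and gives two $r$-equivalent stacks of $2r+1$ layers. Every $K_t$ is homotopic to $K_0$ and so has index $0$. The indices of the two stacks are therefore $\nu(H_0)=0$ and $\nu(H_1)=1$. The claims on the spectrum and on the range follow from the formulas for $Z$, $u$ and $v$.
\end{proof}

\begin{remark}
The second summand in \eqref{eq:Kt} does not conserve $S_z$, and this cannot be avoided. For $r\geq4$ the two stacks have the same spin conductivity by Lemma \ref{lem:corr}\ref{it:tau}, and for spin-conserving models this would force equal indices.
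\end{remark}

\begin{remark}
It is shown in \cite{FSSWY} that $\nu(H)=\lim_{n\to\infty}\Tr\big(PU^*(\Id-P)UP\big)^n\bmod2$. For $n\geq2$ the $n$-th trace is a limit of sums of loops of length $2n+1$, as one sees by summing over sites and truncating $U$. By Theorem \ref{thm:layers}, the limit in $n$ cannot be replaced by any function of finitely many of these traces.
\end{remark}

\subsection{Arbitrary dimension}

In this subsection only, $\Hi=\ell^2(\Z^d)\otimes\C^m$, and $\Theta$ is a periodic on-site anti-unitary with $\Theta^2=\Id$ or $\Theta^2=-\Id$. It acts on the layers by complex conjugation, and all insulators are periodic. Definition \ref{def:equiv}, Lemma \ref{lem:corr} and Proposition \ref{prop:path} are unchanged.

An insulator is \emph{atomic} if its fibre is constant. Two insulators belong to the same \emph{phase} if they become homotopic after each is stacked with an atomic insulator. The \emph{Chern numbers} of a phase are the integrals of the Chern character of the Bloch bundle over the coordinate subtori of positive even dimension. Up to normalisation, they are given by \cite{PS}
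\begin{equation}\label{eq:chern}
\sum_{\pi}\sgn(\pi)\,\tau\big(P\,\partial_{i_{\pi(1)}}P\cdots\partial_{i_{\pi(2l)}}P\big),\qquad 1\leq i_1<\dots<i_{2l}\leq d .
\end{equation}

\begin{theorem}\label{thm:dim}
If two phases have the same Chern numbers, then for any $r$ there is an insulator in the first that is $r$-equivalent to an insulator in the second. Otherwise, there is no such pair for $r\geq d+1$.
\end{theorem}

\begin{proof}
The second claim follows from \eqref{eq:chern} and Lemma \ref{lem:corr}\ref{it:tau}.

For the first, choose flat-band representatives $Q_a=\Id-2P_a$, $a=0,1$. By stacking with atomic insulators, we arrange that they have the same number of layers and that the fibres of $P_0,P_1$ have the same rank. When $\Theta^2=-\Id$, we use here that both ranks are even. The group $K^0(\T^d)$ is torsion-free, so the Chern character is injective on it. Hence the Bloch bundles of $P_0$ and $P_1$ are stably isomorphic as complex vector bundles, and so are their complements. We add the same layers $-\Id$ and $\Id$ to both insulators until these bundles are isomorphic, and let $M$ be the resulting number of layers.

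There is now a continuous family of unitaries intertwining the fibres of $P_0$ and $P_1$. Let $Y$ be a finite-range operator that approximates it closely in norm. The operator $P_1YP_0+(\Id-P_1)Y(\Id-P_0)$ is invertible, and its polar part $W$ is a periodic short-range unitary with $WQ_0W^*=Q_1$.

In general $W$ does not commute with $\Theta$. However, the unitary
\[
V:=W\otimes\frac{\Id+\lambda_y}2+\Theta W\Theta^{-1}\otimes\frac{\Id-\lambda_y}2
\]
on $\Hi_{2M}$ does, and $V(Q_0\oplus Q_0)V^*=Q_1\oplus Q_1$. We connect these two operators by the usual rotation of $K$-theory. Consider the real projections $p_t:=\frac12(\Id-\lambda_z\cos t+\lambda_x\sin t)$ on a further factor $\C^2$, and set
\[
V_t:=V\otimes p_t+\Id\otimes(\Id-p_t),\qquad K_t:=V_t\,(Q_0\oplus Q_0\oplus\Id\oplus\Id)\,V_t^*
\]
on $\Hi_{4M}$. Then $K_t^2=\Id$, and $K_t$ has degree at most $2$ in $t$. Since $V_0=\Id\oplus V$ and $V_\pi=V\oplus\Id$, Proposition \ref{prop:path} applies with $H_a:=Q_a\oplus\Id$.

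Finally, replace each $K_{t_j}$ in \eqref{eq:stacks} by $K_{t_j}\oplus(-K_0)$. This adds $2r$ copies of $-K_0$ to both stacks, so they remain $r$-equivalent. Each $K_t\oplus(-K_0)$ is homotopic to $K_0\otimes\lambda_z$, and hence to an atomic insulator through $\cos s\,K_0\otimes\lambda_z+\sin s\,\Id\otimes\lambda_x$. The two stacks therefore lie in the phases of $Q_0$ and $Q_1$.
\end{proof}

\begin{remark}
For $d\leq3$, time-reversal symmetry makes all Chern numbers vanish. Thus neither the strong nor the weak indices of \cite{FKM} are determined by bulk correlation functions of bounded order.
\end{remark}

\section{Flux response and recovery of the index}\label{sec:flux}

\subsection{The St\v{r}eda coefficients}

We return to the honeycomb structure and no longer assume periodicity. For $R>0$ and $0<\Delta<\Lambda$, let $\mathcal I_N(R,\Lambda,\Delta)$ be the set of insulators on $\Hi_N$ of range $R$ with
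\[
\sup_x\sum_y\|H(x,y)\|\leq\Lambda,\qquad\Sp(H)\subset\Sigma:=[-\Lambda,-\Delta]\cup[\Delta,\Lambda].
\]
In this section, constants may depend on $R,\Lambda,\Delta$, but not on $N$ or $H$.

We take the point $o$ of Section \ref{sec:setting} as the origin of $\C$ and set $\theta_{xy}:=\arg(x/y)\in(-\pi,\pi)$. Note that $|\theta_{xy}|\leq\pi|x-y|/|x|$. The Hamiltonian with $\alpha$ flux quanta through the origin is
\[
H_\alpha(x,y):=\ee^{\ii\alpha\theta_{xy}}H(x,y).
\]
We have $\|H_\alpha\|\leq\Lambda$, and $H_\alpha-H$ is compact. Moreover,
\begin{equation}\label{eq:fluxsym}
\Theta H_\alpha\Theta^{-1}=H_{-\alpha},\qquad UH_\alpha U^*=H_{\alpha+1}.
\end{equation}
Away from the origin the flux can be gauged away, which gives the following estimate.

\begin{lemma}\label{lem:local}
For any $\delta>0$ there are $C,c>0$ such that, if $\dist(z,\Sigma)\geq\delta$ and $z\notin\Sp(H_\alpha)$,
\[
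\big\|(z-H_\alpha)^{-1}(x,y)-\ee^{\ii\alpha\theta_{xy}}(z-H)^{-1}(x,y)\big\|\leq\frac{C\ee^{-c|x|}}{\dist(z,\Sp(H_\alpha))}.
\]
\end{lemma}

\begin{proof}
Fix $x$, let $Y$ be the multiplication by $w\mapsto\ee^{\ii\alpha\theta_{wx}}$, and set $\widetilde H:=YHY^*$. The matrix to be estimated is the $(x,y)$ entry of
\[
(z-H_\alpha)^{-1}-(z-\widetilde H)^{-1}=(z-\widetilde H)^{-1}(H_\alpha-\widetilde H)(z-H_\alpha)^{-1}.
\]
We have $\theta_{ww'}=\theta_{wx}-\theta_{w'x}$ unless the segment from $w$ to $w'$ meets the half-line $-\R_+x$. Hence $H_\alpha-\widetilde H=\chi_S(H_\alpha-\widetilde H)$, where $S$ is the set of sites within distance $R$ of this half-line. As $\dist(x,S)\geq|x|-R$, the Combes--Thomas estimate gives $\|\chi_x(z-\widetilde H)^{-1}\chi_S\|\leq C\ee^{-c|x|}$. The claim follows since $\|H_\alpha-\widetilde H\|\leq2\Lambda$.
\end{proof}

By the lemma and the Cauchy formula, the series
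\[
\mathcal Q_\alpha(g):=\sum_{x\in\Cr}\tr\big(g(H_\alpha)-g(H)\big)(x,x)
\]
converges absolutely if $g$ is analytic near $\Sigma\cup\Sp(H_\alpha)$. In particular, $\mathcal Q_\alpha(f_{\beta,\mu})$ is the total charge induced by the flux at equilibrium.

Let $t_n(\alpha):=\mathcal Q_\alpha(E\mapsto E^n)$. Expanding the powers, we get a sum over closed walks,
\begin{equation}\label{eq:walks}
t_n(\alpha)=\sum_{x_1,\dots,x_n}\big(\ee^{2\pi\ii\alpha w}-1\big)\tr\big(H(x_1,x_2)\cdots H(x_n,x_1)\big),
\end{equation}
where $2\pi w=\theta_{x_1x_2}+\dots+\theta_{x_nx_1}$. Here $w$ is an integer with $|w|<n/2$, and it vanishes unless $|x_1|\leq nR$. Thus $t_n$ is a trigonometric polynomial with at most $n$ frequencies, $t_n(0)=0$, and
\begin{equation}\label{eq:tn}
|t_n^{(j)}(\alpha)|\leq C_jN\,n^{j+2}\Lambda^n .
\end{equation}
In the high-temperature region $\beta(\Lambda+|\mu|)<\pi$, the Taylor series of the Fermi--Dirac function gives
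\begin{equation}\label{eq:highT}
\mathcal Q_\alpha(f_{\beta,\mu})=\sum_{n\text{ odd}}a_n\beta^n\sum_{l=1}^n\binom nl(-\mu)^{n-l}\,t_l(\alpha),
\end{equation}
where the $a_n$ are the Taylor coefficients of $-\frac12\tanh(\,\cdot\,/2)$, all non-zero for odd $n$. By \eqref{eq:tn}, this series can be differentiated term by term in $\alpha$.

\begin{definition}[St\v{r}eda coefficients]
For $j\geq1$, the $j$-th St\v{r}eda coefficient of $H$ is the function
\[
\kappa_j(\beta,\mu):=\partial_\alpha^j\,\mathcal Q_\alpha(f_{\beta,\mu})\big|_{\alpha=0},\qquad\beta(\Lambda+|\mu|)<\pi .
\]
\end{definition}

By \eqref{eq:highT}, knowing $\kappa_j$ is the same as knowing $t_n^{(j)}(0)$ for all $n$. We can now state the main result of this section.

\begin{theorem}\label{thm:streda}
\begin{enumerate}
\item\label{it:upper} There exists $C=C(R,\Lambda,\Delta)$ such that, if $H,H'\in\mathcal I_N(R,\Lambda,\Delta)$ have the same $\kappa_j$ for all $j\leq CN$, then $\nu(H)=\nu(H')$.
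\item\label{it:lower} There exist $R,\Lambda,\Delta$ such that, for every odd $N\geq3$, the set $\mathcal I_N(R,\Lambda,\Delta)$ contains two insulators with different indices and the same $\kappa_j$ for all $j\leq(N-3)/4$.
\end{enumerate}
\end{theorem}

\subsection{The index as the sign of a determinant}

By \eqref{eq:fluxsym}, the anti-unitary $\Theta':=U\Theta$ commutes with $H_{1/2}$, and its square is $-\Id$. Since $H_{1/2}-H$ is compact, the spectrum of $H_{1/2}$ in $(-\Delta,\Delta)$ consists of isolated eigenvalues of finite even multiplicity. To prove Theorem \ref{thm:streda} we need the following formula.

\begin{proposition}\label{prop:half}
Let $E\in(-\Delta,\Delta)\setminus\Sp(H_{1/2})$. Then $\mathcal Q(E):=\mathcal Q_{1/2}(\chi_{(-\infty,E)})$ is an integer, and $\mathcal Q(E)\equiv\nu(H)\bmod2$.
\end{proposition}

For the flattened Hamiltonian this is essentially the formula of \cite{LM}, see also \cite{QZ,RVL,DS}. We need it for $H$ itself, and give a proof in Appendix \ref{app:half}.

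Let $\Omega:=\{z\in\C\,|\,\dist(z,\Sigma)>\Delta/4\}\cup\{\infty\}$, a domain in the Riemann sphere. It contains the interval $I:=[-\Delta/2,\Delta/2]$. The function in the next lemma plays the role of $\det\big((z-H_{1/2})(z-H)^{-1}\big)$.

\begin{lemma}\label{lem:det}
The function
\begin{equation}\label{eq:det}
\cD(z):=\exp\Big(-\sum_{n\geq1}\frac{t_n(1/2)}{n\,z^n}\Big),\qquad|z|>\Lambda,
\end{equation}
extends holomorphically to the complement of $\Sigma$ in the Riemann sphere, and
\[
(-1)^{\nu(H)}\cD\geq0\ \text{ on }(-\Delta,\Delta),\qquad\quad|\cD|\leq\ee^{C_1N}\ \text{ on }\Omega .
\]
\end{lemma}

\begin{proof}
Let $\zeta(z):=\mathcal Q_{1/2}\big((z-\cdot)^{-1}\big)$. By Lemma \ref{lem:local}, the series defining $\zeta$ converges locally uniformly outside $\Sigma\cup\Sp(H_{1/2})$. Thus $\zeta$ is holomorphic there, and $\zeta(\bar z)=\overline{\zeta(z)}$. For $|z|>\Lambda$ we have $\zeta(z)=\sum_{n\geq1}t_n(1/2)z^{-n-1}$, so that
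\begin{equation}\label{eq:detint}
\cD(z)=\exp\int_\infty^z\zeta .
\end{equation}
At an eigenvalue of $H_{1/2}$ in the gap, each term of the series has at most a simple pole. By the maximum principle so does $\zeta$, and its residue is the multiplicity of the eigenvalue. By the Riesz formula, the integral of $\zeta$ along a positively oriented contour that crosses the real axis at $-2\Lambda$ and at $E$ equals $2\pi\ii\mathcal Q(E)$. By Proposition \ref{prop:half}, all periods of $\zeta$ therefore lie in $2\pi\ii\Z$. Hence \eqref{eq:detint} is single-valued, and it extends holomorphically, by zero, to the eigenvalues in the gap.

Take the above contour symmetric under complex conjugation. The integral of $\zeta$ along its upper half, from $-2\Lambda$ to $E$, has imaginary part $-\pi\mathcal Q(E)$. Since $\cD(-2\Lambda)>0$, the number $\cD(E)$ is real and has the sign $(-1)^{\mathcal Q(E)}=(-1)^{\nu(H)}$.

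Finally, let $\dist(z,\Sigma)\geq\Delta/8$. Lemma \ref{lem:local} gives $|\zeta(z)|\leq CN/|\operatorname{Im}z|$, while \eqref{eq:tn} gives $|\zeta(z)|\leq CN/|z|^2$ for $|z|\geq2\Lambda$. Integrating along the vertical half-line from $z$ that leads away from the real axis, we obtain
\[
\log|\cD(z)|\leq CN\big(1+\log^+(1/|\operatorname{Im}z|)\big).
\]
The right-hand side is locally integrable and $\log|\cD|$ is subharmonic. Averaging over discs of radius $\Delta/8$ yields $\log|\cD|\leq C_1N$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:streda}]
\ref{it:upper} Suppose that $\kappa_1,\dots,\kappa_\ell$ agree and that $\nu(H)\neq\nu(H')$. We show that $\ell<CN$. Quantities associated with $H'$ carry a tilde.

For $n\leq\ell$, the trigonometric polynomial $t_n-\tilde t_n$ has at most $n$ frequencies, and it vanishes at $0$ together with its first $\ell$ derivatives. By the Vandermonde determinant it vanishes identically. In view of \eqref{eq:det}, $\cD-\widetilde\cD$ has a zero of order at least $\ell+1$ at infinity. Let $G_\Omega$ be the Green function of $\Omega$ with pole at infinity, and let $c_0:=\min_IG_\Omega>0$. The maximum principle and Lemma \ref{lem:det} give
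\[
|\cD-\widetilde\cD|\leq2\,\ee^{C_1N-(\ell+1)G_\Omega}\qquad\text{on }\Omega .
\]
On $I$ the functions $\cD$ and $\widetilde\cD$ have opposite signs, and therefore
\[
|\cD|\leq|\cD-\widetilde\cD|\leq2\,\ee^{C_1N-c_0(\ell+1)}\qquad\text{on }I .
\]
Let $\omega_0>0$ be the harmonic measure of $I$ in $\Omega\setminus I$, seen from infinity. By the two-constants theorem \cite{Ra},
\[
0=\log|\cD(\infty)|\leq\omega_0\big(\log2+C_1N-c_0(\ell+1)\big)+(1-\omega_0)C_1N .
\]
Hence $\ell+1\leq(C_1N+\log2)/(c_0\omega_0)$. Since $c_0$ and $\omega_0$ depend only on $\Lambda$ and $\Delta$, the claim follows.

\ref{it:lower} Take the insulators of Theorem \ref{thm:layers} with $N=2r+1$. They belong to $\mathcal I_N(R,\Lambda,2)$, with $R$ and $\Lambda$ independent of $N$. By the Leibniz rule, $t_n^{(j)}(0)$ is a finite sum of traces of products of one projection $\chi_x$, of powers of $H$, and of at most $j$ factors $(\ii\theta_{yy'})^l\chi_yH\chi_{y'}$. These are loops of length at most $2j+1$. Thus the coefficients $\kappa_j$ agree whenever $2j+1\leq r$, that is, for $j\leq(N-3)/4$.
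\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:half}}\label{app:half}

We first identify $\mathcal Q(E)$ with the index of a pair of projections, and then compute the parity of the latter. Here the constants may depend on $H$ and $E$.

\subsection{Integrality of the charge}

Let $P':=\chi_{(-\infty,E)}(H_{1/2})$ and $\widetilde P(x,y):=\ee^{\ii\theta_{xy}/2}P(x,y)$. By the Riesz formula and Lemma \ref{lem:local}, the kernel of $P'-\widetilde P$ is bounded by $C\ee^{-c|x|}$. By the Combes--Thomas estimate, it is also bounded by $C\ee^{-c|x-y|}$. It is thus absolutely summable, and $P'-\widetilde P$ is trace class.

We say that an operator has \emph{order} $a$ if its kernel is bounded by $C(1+|x|)^{-a}\ee^{-c|x-y|}$. Orders add under products. An operator of order $1$ belongs to the third Schatten class, as one sees by decomposing it according to the value of $x-y$. We write $\widetilde P=P+B+B'$, where
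\[
B(x,y):=\ii\sin(\theta_{xy}/2)P(x,y),\qquad B'(x,y):=\big(\cos(\theta_{xy}/2)-1\big)P(x,y).
\]
These operators are self-adjoint and have orders $1$ and $2$ respectively. Moreover, $\Theta B\Theta^{-1}=-B$.

It follows that the cube of $A:=P'-P$ is trace class. By \cite{ASS2},
\begin{equation}\label{eq:pair}
\Tr A^3=\dim(\Ran P'\cap\ker P)-\dim(\Ran P\cap\ker P').
\end{equation}
A direct computation gives $A-A^3=[P'P,PP']$. Let $\chi_L$ be the projection onto the sites with $|x|\leq L$. Then
\begin{equation}\label{eq:diff}
\mathcal Q(E)-\Tr A^3=\lim_{L\to\infty}\Tr\chi_L[P'P,PP']=\lim_{L\to\infty}\Tr\chi_L[\widetilde PP,P\widetilde P],
\end{equation}
because the two commutators differ by commutators of trace-class operators with bounded ones. We expand
\[
[\widetilde PP,P\widetilde P]=(BP+PB-2PBP)+[B'P,P]+[P,PB']+\big[(B+B')P,P(B+B')\big].
\]
The first term is self-adjoint and odd under $\Theta$, so its trace against $\chi_L$ is zero. Each of the others is a commutator $[M_1,M_2]$ of operators whose orders add up to $2$. For such a commutator,
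\[
\Tr\chi_L[M_1,M_2]=\sum_{|x|\leq L<|y|}\tr\big(M_1(x,y)M_2(y,x)-M_2(x,y)M_1(y,x)\big)=O(L\cdot L^{-2}).
\]
The limit \eqref{eq:diff} therefore vanishes, and $\mathcal Q(E)$ equals the integer \eqref{eq:pair}.

\subsection{Parity of the charge}

Since $A$ is compact, $S:=P'P\colon\Ran P\to\Ran P'$ is a Fredholm operator. By \eqref{eq:pair},
\[
\mathcal Q(E)=\dim\ker S^*-\dim\ker S .
\]
Consider $T:=PP'UP$ on $\Ran P$, which is a compact perturbation of $PUP$. As $\Theta'=U\Theta$ commutes with $P'$, we have $\Theta P'\Theta^{-1}=U^*P'U$, and hence $\Theta T\Theta^{-1}=PU^*P'P=T^*$. By Lemma \ref{lem:index}\ref{it:stab}, $\nu(H)\equiv\dim\ker T$.

Let $\mathcal K:=\ker S^*$, so that $\Ran S$ is the orthogonal complement of $\mathcal K$ in $\Ran P'$. From $T\Theta=S^*\Theta'S$ we obtain
\[
\dim\ker T=\dim\ker S+\dim\big(\Theta'\mathcal K\cap\mathcal K^\perp\big).
\]
The last term is the dimension of the radical of the bilinear form $(\phi,\psi)\mapsto\langle\Theta'\phi,\psi\rangle$ on $\mathcal K$. This form is antisymmetric, because $\Theta'$ squares to $-\Id$, and so its rank is even. We conclude that
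\[
\nu(H)\equiv\dim\ker S+\dim\mathcal K\equiv\mathcal Q(E)\pmod2 ,
\]
which completes the proof.\qed

\end{document}
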